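\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}

\title{Two-orbit varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed, of any characteristic. Let $G$ be a connected reductive group over $k$. A \emph{two-orbit variety} is a normal complete $G$-variety $X$ which consists of an open orbit $\Omega$ and a closed orbit $Y$.

Over $\mathbb C$, the case where $Y$ is a divisor was settled by \textsc{Ahiezer} \cite{A} and by \textsc{Huckleberry} and \textsc{Snow} \cite{HS}, and treated algebraically by \textsc{Brion} \cite{Br1}. \textsc{Feldm\"uller} \cite{F} dealt with codimension two. The general classification is due to \textsc{Cupit-Foutou} \cite{CF} and, independently, \textsc{Smirnov} \cite{Sm}. It implies Luna's conjecture that complex two-orbit varieties are spherical, \emph{i.e.} contain a dense orbit of a Borel subgroup. In positive characteristic, \textsc{Knop} \cite{Kn2} classified the spherical homogeneous spaces of rank one, which covers the case of a divisor. To our knowledge, the general classification and Luna's conjecture have remained open there.

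We obtain the classification and prove Luna's conjecture in every characteristic. The answer differs from the complex one in two ways, even up to isogeny. In each of the types $A_2$, $B_2$ and $G_2$, one complex example becomes an infinite family indexed by powers of Frobenius. (For $A_2$ the stabilizers appear as examples of spherical subgroups in \cite[\S2]{Kn1}.) In characteristic $2$, the group $G_2$ also has two eight-dimensional two-orbit varieties with no complex counterpart.

As in \cite{CF}, we classify up to finite equivariant morphisms, so we do not list disconnected or non-reduced stabilizers. For connected reduced stabilizers we find all the varieties, including the non-cuspidal ones. We also show that reductivity cannot be dropped: the extension of Luna's conjecture to all connected linear groups is false, already over $\mathbb C$.

The overall plan comes from \cite{CF}: the reduction to cuspidal pairs, the division into types I and II, the regularity of a maximal torus of the stabilizer, and the restriction to Levi subgroups of rank two. We replace the Lie algebra computations of that paper by the study of two invariants, a set of roots $\Sigma$ and \textsc{Kempf}'s direction of instability $\mu$.

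\section{Notation and main results}

Let $p$ be the characteristic exponent of $k$, so $p=1$ in characteristic zero. The letters $q,q_1,q_2$ denote powers $p^e$ with $e\ge0$. All subgroups, including stabilizers, are closed and reduced.

We fix a maximal torus $T$ in a Borel subgroup $B=TU$, with roots $\Phi\supset\Phi^+\supset\Delta$, root subgroups $U_\gamma$, Weyl group $W$ and a $W$-invariant scalar product. The notation $\alpha_i,\omega_i,\e_i$ follows \cite{Bo}. In type $G_2$ we write $a$ for the short simple root and $b$ for the long one. For $I\subset\Delta$, let $P_I$ be the standard parabolic subgroup, $L_I$ its Levi subgroup and $G_I=(L_I,L_I)$. Let $Q(\nu)$ be the parabolic subgroup whose roots are the $\gamma$ with $(\nu,\gamma)\ge0$. The radical of $P$ is $R(P)$, and $V(\nu)$ is the Weyl module of highest weight $\nu$.

Let $X$ be a two-orbit variety, $x\in\Omega$ and $H=G_x^\circ$. By Lemma~\ref{basic}, $X$ has a finite equivariant cover which is a two-orbit variety with open orbit $G/H$. For connected $H$, we call such a variety a \emph{two-orbit completion} of $G/H$, and $(G,H)$ a \emph{two-orbit pair}.

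\begin{definition}
A two-orbit pair is \emph{cuspidal} if no parabolic subgroup $P\subseteq G$ has a nontrivial connected normal subgroup $N$ with $R(P)\subset N\subset H\subset P$.
\end{definition}

Consider the following data:
\begin{itemize}
\item orthogonal subsets $I\ne\emptyset$ and $J$ of $\Delta$, for which we put $P=P_{I\cup J}$ and $\bar G=P/R(P)G_J$;
\item a cuspidal pair $(\bar G,\bar H)$ and a two-orbit completion $X_0$ of $\bar G/\bar H$;
\item a subset $A\subset\Delta\setminus I$, each element of which is joined to $I$ in the Dynkin diagram.
\end{itemize}

\begin{theorem}\label{induction}
Let $H\subset P$ be the preimage of $\bar H$. There is a unique two-orbit completion $X$ of $G/H$ with these two properties:

{\rm(i)} the identity of $G/H$ extends to a morphism $G\times_PX_0\to X$ which is finite on $X_0$;

{\rm(ii)} for $\alpha\in\Delta\setminus(I\cup J)$, the group $U_{-\alpha}$ fixes the $B$-fixed point of $X$ if and only if $\alpha\in A$.

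\noindent Every two-orbit completion arises in this way, from data that are unique up to isomorphism.
\end{theorem}

Two-orbit pairs can be pulled back along isogenies. These include diagram automorphisms and the \emph{special isogenies}, which exchange long and short roots in types $B_n,C_n,F_4$ if $p=2$ and in type $G_2$ if $p=3$.

\begin{theorem}\label{main}
Up to conjugacy and isogeny, the cuspidal two-orbit pairs are exactly those of Tables~1 and~2. Up to $G$-isomorphism, the pairs no.~8 and no.~11 have exactly two two-orbit completions each, and every other pair has exactly one.
\end{theorem}

In Table~1, $\langle\Psi\rangle$ is the group generated by $T$ and the $U_\gamma$ with $\gamma\in\Psi$. The last column gives, up to sign, the roots $\beta$ such that neither $U_\beta$ nor $U_{-\beta}$ lies in $H$.

\begin{center}
\textbf{Table 1. Pairs of type I}\par\nobreak\medskip
$\begin{array}{rlll}
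 &G&H&\Sigma\\ \hline
1&A_n,\ n\ge1&GL_n&\e_1-\e_j\\
2&B_n,\ n\ge2&SO_{2n}&\e_i\\
3&B_n,\ n\ge2&GL_n\ltimes\wedge^2k^n\subset SO_{2n}&\e_i\\
4&C_n,\ n\ge3&Sp_2\times Sp_{2n-2}&\e_1\pm\e_j\\
5&C_n,\ n\ge3&(B\cap Sp_2)\times Sp_{2n-2}&\e_1\pm\e_j\\
6&F_4&Spin_9&\frac12(\e_1\pm\e_2\pm\e_3\pm\e_4)\\
7&G_2&SL_3&a,\ a+b,\ 2a+b\\
8&G_2&\langle\pm b,2a+b,3a+b,3a+2b\rangle&a,\ a+b\\
9&B_n,C_n,F_4,G_2&Q(\omega_1)\cap Q(s_1\cdots s_n\omega_n)&s_1\cdots s_{i-1}\alpha_i\\
10&G_2&\langle b,a+b,3a+b,3a+2b\rangle&a,\ 2a+b\\
11&G_2,\ p=2&\langle a,a+b,3a+b,3a+2b\rangle&b,\ 2a+b
\end{array}$
\end{center}

\begin{center}
\textbf{Table 2. Pairs of type II}\par\nobreak\medskip
$\begin{array}{rll}
 &G&H\\ \hline
12&A_1\times A_1&\text{graph of the $q$-th power Frobenius map}\\
13&D_n,\ n\ge3&SO_{2n-1}\\
14&B_3&G_2\\
15&A_2,B_2,G_2&\ker(q_1\alpha_1-q_2\alpha_2)^\circ\ltimes\{u\in U:u_1^{q_1}=u_2^{q_2}\}\\
16&C_3,F_4&G_x^\circ,\quad x=[v_\delta+v_{\delta'}]\in\PP(V(\theta))
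\end{array}$
\end{center}

In no.~9, $n$ is the rank of $G$. In no.~15, $u_i$ is the coordinate of $u$ along $U_{\alpha_i}$. In no.~16, $\theta$ is the highest short root, $\delta,\delta'$ are short roots with sum $\theta$, and $v_\delta,v_{\delta'}$ are weight vectors.

\begin{remark}
Both completions of no.~8 exist over $\mathbb C$. The smaller one is the variety of isotropic planes in the seven-dimensional module. This pair must therefore be excepted from the uniqueness assertion in Theorem~2.2 of the arXiv version of \cite{CF}.
\end{remark}

\begin{corollary}\label{luna}
In every characteristic, two-orbit varieties are spherical, of rank at most two.
\end{corollary}

The corollary fails for three orbits, as $SL_2$ acting on the projective space of binary cubics shows. For a non-reductive group one may still hope that $X$ is spherical under some reductive group, as happens in the examples of \textsc{Pasquier} \cite{P}. This also fails.

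\begin{proposition}\label{nonred}
For each $c\ge1$ there is a normal complex projective variety $X$ on which a connected linear group has exactly two orbits, and which has the following property. For every action of a connected reductive group on $X$, all orbits of a Borel subgroup have codimension at least $c$.
\end{proposition}

\section{General properties}

By \cite{Su}, a two-orbit variety embeds equivariantly in the projective space of a $G$-module. It is convenient to drop normality. Thus $X=\Omega\sqcup Y\subset\PP(V)$ now denotes any orbit closure with two orbits, and we assume that it spans $\PP(V)$. The \emph{weight} of a $T$-fixed point is the character of $T$ on the corresponding line. Let $y\in Y$ be the $B$-fixed point and $\lambda$ its weight. A \emph{$T$-curve} is a one-dimensional $T$-orbit.

We use the following standard facts, all valid in any characteristic.
\begin{enumerate}
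\item[(F1)] The complement of a dense affine open subset of a complete variety has pure codimension one. Orbits of solvable groups are affine, and $G/K$ is affine if and only if $K^\circ$ is reductive.
\item[(F2)] The fixed points of a subtorus $S$ in a $G$-orbit form finitely many orbits of the centralizer of $S$, each closed in that $G$-orbit.
\item[(F3)] A connected unipotent group has connected fixed locus on a complete variety \cite{Ho}.
\item[(F4)] A $T$-stable subgroup of $U$ is the product, in any order, of the root subgroups it contains. The simple root subgroups generate $U$. Hence, for $\alpha\in\Delta$, the normal closure of $U_\alpha$ in $B$ is the unipotent radical of $P_{\Delta\setminus\{\alpha\}}$.
\item[(F5)] If $U_\gamma$ fixes a $T$-fixed point of weight $\nu$, then $(\nu,\gamma)\ge0$. Equality holds if and only if $U_{-\gamma}$ fixes the point too.
\end{enumerate}

\begin{lemma}\label{basic}
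The radical of $G$ acts trivially on $X$, and $\Omega$ has no $U$-fixed point. Conversely, suppose that an orbit in a projective $G$-variety has no $U$-fixed point and that its boundary is a finite union of closed orbits. Then its closure has two orbits. In particular, the normalization of $X$ in $k(G/G_x^\circ)$ is a two-orbit variety.
\end{lemma}

\begin{proof}
A central one-parameter subgroup acting nontrivially has at least two fixed components, and each contains a closed orbit. This proves the first claim. If $U$ fixes $z$, then $y$ is the only $T$-fixed point of $\ov{Tz}$, so $z=y$. In the converse, the $U$-fixed locus of the closure has one point in each closed orbit, and it is connected by (F3).
\end{proof}

From now on $G$ is semisimple. The next argument is the usual count of curves through an attractive fixed point, as in \cite{Br2}.

\begin{lemma}\label{curves}
The weight space $V_\lambda$ is a line, and all weights of $V$ lie in $\lambda-\RR_{\ge0}\Delta$. At least $\operatorname{codim}Y$ of the $T$-curves in $\Omega$ have $y$ in their closure.
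\end{lemma}

\begin{proof}
Take a general dominant one-parameter subgroup, and the weight space of $V$ on which it is largest. The points of $X$ with a nonzero component in this space flow to $B$-fixed points, hence to $y$. This gives the first assertion.

Suppose that the affine chart of $X$ where the $\lambda$-coordinate is nonzero has only $r<\infty$ $T$-curves. For each of them choose a $T$-eigenfunction which vanishes at $y$ but not on the curve. The common zero set of these functions is $T$-stable and contains no $T$-curve, so it is $\{y\}$. Thus $\dim X\le r$. Exactly $\dim Y$ of the curves lie in $Y$.
\end{proof}

Choose $x\in\Omega$ so that $S=T_x^\circ$ is a maximal torus of $H=G_x^\circ$. By the lemma, $S$ has codimension at most one in $T$. We say that $X$ has \emph{type I} if $S=T$, and \emph{type II} otherwise. In type II both ends of the curve $Tx$ lie in $Y$. Let $\lambda_\pm\in W\lambda$ be their weights and put $\chi=\lambda_+-\lambda_-$, so that $S=(\ker\chi)^\circ$.

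\begin{lemma}\label{regular}
In type II, $\chi$ is not proportional to a root. Hence, in both types, the centralizer of $S$ is $T$.
\end{lemma}

\begin{proof}
Suppose that $\chi$ is proportional to a root $\beta$, and let $L$ be the centralizer of $S$. The stabilizer of $x$ in $L/S$ is finite or contains a conjugate of $U_\beta$. In the first case $Lx$ is an affine threefold. By (F2) its boundary lies in $Y^S$, which has dimension at most one, and this contradicts (F1). In the second case we may assume that $U_\beta$ fixes $x$. Then $(\lambda_\pm,\beta)\ge0$. But $\lambda_\pm$ are distinct, have the same norm and differ by a multiple of $\beta$, which is incompatible with these inequalities.
\end{proof}

Let $\mu$ be the weight of $x$ in type I, and $\mu=\frac12(\lambda_++\lambda_-)$ in type II. In both cases $\mu$ is the point of the weight polytope of $x$ nearest to the origin. Put
\begin{gather*}
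\Phi_H=\{\gamma\in\Phi:U_\gamma\subset H\},\qquad \Phi_0=\Phi_H\cap-\Phi_H,\\
\Sigma=\Phi\setminus(\Phi_H\cup-\Phi_H),\qquad \Sigma^+=\Sigma\cap\Phi^+.
\end{gather*}
For $\gamma\in\Phi_0$ the reflection $s_\gamma$ has a representative in $H$, so it preserves $\Sigma$ and $\Phi_H$. For a subspace $\Pi$ spanned by weights, let $L_\Pi\supset T$ be the Levi subgroup with roots $\Phi\cap\Pi$.

\begin{proposition}\label{mu}
{\rm(i)} $G_x\subset Q(\mu)$. If $\mu=0$, then $\Omega$ is affine and $Y$ is a divisor.

{\rm(ii)} $\Phi_H=\{\gamma\in\Phi\setminus\Sigma:(\mu,\gamma)\ge0\}$, and $\Sigma\neq\emptyset$.

{\rm(iii)} Suppose that $\Pi$ meets $\Sigma$ and, in type II, contains $\chi$. Then $\ov{L_\Pi x}$ has two $L_\Pi$-orbits. Its invariants are $\Sigma\cap\Pi$ and the orthogonal projection of $\mu$ to the span of $\Phi\cap\Pi$.
\end{proposition}

\begin{proof}
(i) Write $x=[v]$, and suppose that $v$ is unstable. By \cite{Ke}, the optimal destabilizing one-parameter subgroups define a single parabolic subgroup. It contains $G_x$, and each of its maximal tori contains an optimal one-parameter subgroup. As it contains $S$, it contains $T$ by Lemma~\ref{regular}. The optimal direction in $T$ is $\mu$. Hence $\mu\ne0$ and the parabolic subgroup is $Q(\mu)$. Conversely, $v$ is unstable if $\mu\neq0$.

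If $\mu=0$, then $v$ is semistable, so some homogeneous invariant of positive degree is nonzero at $v$. It vanishes on $Y$ because $\lambda\ne0$. Thus $\Omega$ is affine.

(ii) If $U_\gamma$ fixes $x$, it fixes $\ov{Tx}$ pointwise, so $(\mu,\gamma)\ge0$. In case of equality the coroot of $\gamma$ fixes $v$, and then so does $U_{-\gamma}$. This gives the formula. If $\Sigma$ were empty, $H$ would contain a maximal unipotent subgroup.

(iii) By (F2) and Lemma~\ref{basic}, it suffices to show that $H$ contains no maximal unipotent subgroup of $L_\Pi$. If it contains one, it contains one normalized by $S$. The normalizer of the latter in $L_\Pi$ is a Borel subgroup containing $S$, hence $T$. This forces $\Sigma\cap\Pi=\emptyset$.
\end{proof}

\section{Parabolic induction}

\subsection{A criterion for cuspidality}

\begin{proposition}\label{span}
Choose $B$ so that $\mu$ is dominant. Then $\RR\Sigma$ is spanned by a subset $I$ of $\Delta$. The set $J=\{\alpha\in\Delta\setminus I:(\mu,\alpha)=0\}$ is orthogonal to $I$, and $R(P)G_J\subset H\subset P$ for $P=P_{I\cup J}$. The pair $(G,H)$ is cuspidal if and only if $\RR\Sigma=\RR\Phi$.
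\end{proposition}

\begin{proof}
We first show that $\chi\in\RR\Sigma$ in type II. By (F5), a root $\beta$ with $(\lambda_+,\beta)>0>(\lambda_-,\beta)$ lies in $\Sigma$. Take for a moment a positive system for which $\lambda_+$ is dominant and $\lambda_-$ is nonnegative on the positive roots orthogonal to $\lambda_+$. The shortest $w$ with $w\lambda_+=\lambda_-$ is a product of reflections in positive roots $\beta$ with $(\lambda_-,\beta)<0$. These roots lie in $\Sigma$, which proves the claim.

In both types, therefore, the connected centre $Z$ of $L=L_{\RR\Sigma}$ fixes $x$. By Proposition~\ref{mu}(ii),
\[Bx=T\prod_{\beta\in\Sigma^+}U_\beta\,x\subset Lx,\]
so $Z$ lies in the kernel of the action of $B$ on $Bx$. Put $I=\Delta\cap\RR\Sigma$. For $\alpha\in\Delta\setminus I$ this kernel contains $(Z,U_\alpha)=U_\alpha$. By (F4) it contains the unipotent radical of $P_I$. Hence $\RR\Sigma=\RR I$.

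Each $\alpha\in J$ lies in $\Phi_0$, so $s_\alpha$ preserves $\RR I$, and $\alpha$ is orthogonal to $I$. The inclusions follow, since $H\subset Q(\mu)\subset P$. In particular $I=\Delta$ for a cuspidal pair.

Conversely, let $N\subset H\subset P$ be as in the definition of cuspidality. Then $T\subset P$ by Lemma~\ref{regular}. The set $\Sigma$ consists of roots of $P/N$, so it does not span $\RR\Phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{induction}}

Let $X$ be a two-orbit completion of $G/H$. Take $I,J,P$ as in Proposition~\ref{span}, and let $X_0$ be the normalization of $\ov{Px}=\ov{L_Ix}$. By Propositions~\ref{mu}(iii) and~\ref{span}, it is a two-orbit completion of a cuspidal pair, and (i) holds. Define $A$ by (ii). Since $y\in\ov{L_Ix}$, we have $\lambda-\mu\in\RR I$. For $\alpha\in A$ we have $(\lambda,\alpha)=0<(\mu,\alpha)$, so $\alpha$ is joined to $I$.

The data are determined by $X$. Indeed $P=L_{\RR\Sigma}H$, and $I$ corresponds to the simple factors of $P/R(P)$ which act nontrivially on $P/H$. Conversely, the data determine $G_y$, hence the fibres of the birational morphism $G\times_PX_0\to X$. As $X$ is normal, they determine $X$.

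It remains to construct $X$ from given data. Embed $X_0$ in $\PP(V_0)$ and choose $x\in X_0$ with $\mu$ dominant for $I$. All coefficients of $\lambda-\mu$ on $I$ are positive. Indeed, if the coefficient of $\alpha$ were zero, Lemma~\ref{curves} would show that every $U_\beta$ with $\beta>0$ involving $\alpha$ fixes $x$, contrary to cuspidality.

After a Veronese embedding, twist $V_0$ by a character of $P$ so that $(\lambda,\alpha)=0$ for $\alpha\in A$ and $(\lambda,\alpha)>0$ for the other simple roots outside $I\cup J$. Then $(\mu,\alpha)>0$ for all simple roots outside $I\cup J$.

Let $\mathcal L$ be the line bundle on $\tilde X=G\times_PX_0$ induced by $\mathcal O(1)$, and let $\sigma\in V_0^*$ be the $\lambda$-coordinate. For $h\in P$ and $u$ in the unipotent radical of the opposite parabolic subgroup, put $\varphi(uh,v)=\sigma(hv)$. This is a rational section of $\mathcal L$, semi-invariant under the opposite Borel subgroup $B^-$. It can have poles only over the divisors $B^-s_\alpha P/P$ with $\alpha\notin I\cup J$. A computation in $SL_2$ gives
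\[\varphi(u_\alpha(t)\dot s_\alpha,v)=\pm t^{\langle\lambda,\alpha^\vee\rangle}\sigma(v),\]
so it has no poles. It is nonzero at the $B$-fixed point of the only closed orbit, so its translates generate $\mathcal L$.

The resulting morphism is finite on $X_0$. The image $x'$ of $x$ has the same weight polytope as $x$. This is either a point outside $W\lambda$ or a segment not parallel to a root, so $Gx'$ is not closed. Proposition~\ref{mu}(i) gives $G_{x'}\subset Q(\mu)\subset P$, whence $G_{x'}^\circ=H$. The Stein factorization is the required variety $X$.\qed

\section{Two-orbit varieties of type I}\label{typeI}

Here $T\subset H$, so $H$ is determined by $\Phi_H$, hence by $\Sigma$ and $\mu$. We call a pair $\pm\beta$ of roots a \emph{line}, and we let $d$ be the number of lines in $\Sigma$.

For $\beta\in\Sigma$ let $y_\beta=\lim_{t\to\infty}u_\beta(t)x$, and let $\lambda_\beta\in\mu+\RR_{>0}\beta$ be its weight. This point is fixed by $U_\beta$, so it lies in $Y$ by Proposition~\ref{mu}(iii) and Lemma~\ref{basic}. Hence $\lambda_{\pm\beta}$ have the same norm, and $s_\beta$ exchanges them. The segment joining them is the \emph{chord} of $\beta$. It contains $\mu$ in its interior, which has two consequences:
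\begin{enumerate}
\item[(C1)] distinct chords have no common end;
\item[(C2)] a reflection which exchanges two distinct chords fixes $\mu$.
\end{enumerate}

Call a Weyl chamber \emph{admissible} if all roots of $\Phi_H\setminus\Phi_0$ are positive on it. Closed chambers containing $\mu$ are admissible, and crossing a wall $\beta^\perp$ with $\beta\in\Sigma$ preserves admissibility. If $B$ corresponds to an admissible chamber, then $B\cap H$ is a Borel subgroup of $H$, so $Bx=\prod_{\beta\in\Sigma^+}U_\beta\,x$ is closed in $\Omega$. With (F1) this gives:
\begin{enumerate}
\item[(C3)] the boundary of $Bx$ is a union of Schubert varieties of dimension $d-1$ in $Y$. It contains the $y_\beta$ with $\beta\in\Sigma^+$, and the weights of its $T$-fixed points lie in $\mu+\RR_{\ge0}\Sigma^+$.
\end{enumerate}

In rank one $H=T$, which is no.~1.

\subsection{Groups of rank two}

We recall some commutator relations. The commutator for two orthogonal short roots of $B_2$ involves their sum with coefficient $\pm2$. For two short roots of $G_2$ at $60^\circ$ the coefficient is $\pm3$. For roots $\beta,\gamma$ of $G_2$ at $120^\circ$, the commutator involves only $\beta+\gamma$, with coefficient $\pm1$, if they are long. If they are short, it involves $\beta+\gamma$, $2\beta+\gamma$, $\beta+2\gamma$ with coefficients $\pm2,\pm3,\pm3$. By (F4), a root which occurs with nonzero coefficient in the commutator of two root subgroups of $H$ lies in $\Phi_H$.

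\begin{proposition}\label{ranktwo}
If $G$ has rank two and $d\ge2$, then $(G,H)$ is in Table~1, up to isogeny.
\end{proposition}

\begin{proof}
Let $|W|=2m$. If $m=2$, then $H=T$, so $\Omega$ is affine of dimension $4$ while $\dim Y\le2$. Hence $m\ge3$.

If $\mu=0$, then $2d=\dim\Omega=\dim Y+1\le m+1$, and $\Phi_H$ consists of $m-d$ lines stable under their own reflections. This leaves nos.~1, 2 and~7. In the last two cases the commutator relations allow $\Phi_H$ to be short only if $p=2$, respectively $p=3$, and then a special isogeny applies.

Now let $\mu\ne0$. We measure angles in units of $\pi/m$, so that the closed chambers are $\mathcal C_j=[j-\frac12,j+\frac12]$ for $j$ modulo $2m$, with $\mu\in\mathcal C_0$. The positive roots $\beta_1,\dots,\beta_m$ have angles $i-\frac{m+1}2$, and $s_{\beta_i}$ sends $\mathcal C_j$ to $\mathcal C_{2i-1-j}$. Let $y_j\in Y^T$ be the point with weight in $\mathcal C_j$. These points are distinct if $\lambda$ is regular. We do not specify which simple root is short, so we are free to \emph{flip} the picture by $j\mapsto-j$, $i\mapsto m+1-i$.

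The angle of $\lambda_\beta$ lies between those of $\mu$ and $\beta$. Every point of $\mu+\RR_{\ge0}\Phi^+$ has angle strictly between $\pm\frac{m-1}2$. By (C3), either $d=2$, or else $m=6$, $d=3$, $\lambda$ is regular and, after a flip, $y_{\beta_6}=y_2$.

\medskip\emph{The case $d=3$ does not occur.}
Write $\Sigma^+=\{\beta_l,\beta_r,\beta_6\}$ with $l<r<6$. The chord of $\beta_6$ joins $y_2$ to $y_{-3}$. Relative to $\mathcal C_0$, the Schubert variety of $y_2$ contains $y_{-1}$. So (C3) gives $y_{\beta_l}\in\{y_{-2},y_{-1}\}$, and $l\le2$. Relative to the admissible chamber $\mathcal C_{-1}$, the Schubert variety of $y_{-3}$ contains $y_0$. So (C3) gives $y_{\beta_r}\in\{y_0,y_1\}$.

Suppose that $l=1$. By (C1) the chord of $\beta_1$ joins $y_{-2}$ to $y_3$, so our assumptions are invariant under the flip. If $r=2$, the chord of $\beta_2$ joins $y_0$ to $y_3$, against (C1). The flip excludes $r=5$ and reduces $r=4$ to $r=3$. Four values of $(l,r)$ remain.

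In case $(2,3)$ the roots $\beta_1,\beta_5$ lie in $\Phi_H$, and their commutator involves $\beta_3$ or $\beta_2$ in every characteristic. This is impossible.

In case $(2,4)$ the chords of $\beta_2$ and $\beta_4$ join $y_{-1}$ to $y_4$ and $y_0$ to $y_7$. They are the images of the chord of $\beta_6$ under $s_{\beta_1}$ and $s_{\beta_5}$. Then (C2) gives $\mu=0$.

In case $(1,3)$ put $(\beta,\gamma)=(\beta_6,\beta_2)$. In case $(2,5)$, where $y_{\beta_5}=y_1$ by (C1), put $(\beta,\gamma)=(\beta_5,\beta_1)$. In both cases $(\lambda_\beta,\gamma)<0$, and $\gamma,\beta+\gamma\in\Phi_H$. If these roots are short, then $2\beta+\gamma\in\Phi_H$ and $\gamma+(\beta+\gamma)\in\Sigma$, which forces $p=3$. Whether they are long or short, the commutators of $U_\beta$ and $U_\gamma$ therefore lie in $H$. So $U_\gamma$ fixes $U_\beta x$ pointwise, and it fixes $y_\beta$. This contradicts (F5).

\medskip\emph{The case $d=2$.}
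By (F4), $\Sigma$ contains a simple root. After a flip, $\Sigma^+=\{\beta_i,\beta_m\}$.

Let $m=3$ and $i=1$. By (C1), $y_{\beta_1}=y_{-1}$ and $y_{\beta_3}=y_1$. Their angles differ by $2$ and both lie in $(-1,1)$, which is absurd.

Let $m\in\{3,4\}$ and $i=2$. Then $y_{\beta_2}=y_0$ and $y_{\beta_m}=y_1$, so $s_{\beta_1}$ exchanges the two chords. By (C2), $\beta_1\in\Phi_0$. We obtain no.~1 or no.~3. For $m=4$, the set $\Sigma$ can be long only if $p=2$.

Let $m\in\{4,6\}$ and $i\in\{1,m-1\}$. No reflection preserves $\Sigma$, so $\Phi_H$ consists of $m-2$ consecutive roots. Such a set is unique up to $W$, and we obtain no.~9.

Finally let $m=6$ and $2\le i\le4$. The set $\Phi_0$ is empty, unless $i=2$ and $\Phi_0=\{\pm\beta_1\}$. The reflection $s_{\beta_6}$ reduces $i=4$ to $i=2$. For $i=2$, the commutator of $\beta_1$ and $\beta_3$ shows that $\beta_1$ is long unless $p=3$. Up to a special isogeny we obtain no.~8 or a conjugate of no.~10. For $i=3$, the commutator of $\beta_1$ and $\beta_5$ shows that these roots are short and that $p=2$. This is no.~11.
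\end{proof}

\subsection{Groups of higher rank}

Let $(G,H)$ be cuspidal of rank $n\ge3$. We apply Propositions~\ref{ranktwo} and~\ref{span} to the Levi subgroups of semisimple rank two. No two roots of $\Sigma$ span a plane of type $A_1\times A_1$, so $\Phi$ is irreducible. We also obtain the following rules.
\begin{enumerate}
\item[(R1)] A plane spanned by two lines of $\Sigma$ contains no third line of $\Sigma$, and has type $A_2$ or $B_2$. In type $A_2$ the remaining line is in $\Phi_0$.
\item[(R2)] If the two lines are orthogonal, at least one other line of the plane is in $\Phi_0$. They can be long only if $p=2$.
\item[(R3)] If the two lines have different lengths, $\Phi_H$ meets the plane in two roots at $45^\circ$.
\item[(R4)] If a plane $\Pi$ meets $\Sigma$ only in $\pm\beta$, then $s_\beta$ preserves $\Phi_H\cap\Pi$.
\end{enumerate}

\begin{lemma}\label{full}
Let $\Phi'=-\Phi'$ be a set of roots stable under all $s_\beta$ with $\beta\in\Sigma$. If it contains the roots of every plane spanned by two lines of $\Sigma$, then $\Phi'=\Phi$.
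\end{lemma}

\begin{proof}
By (R4) these reflections preserve $\Phi_H\setminus\Phi'$. As $\Sigma$ spans, the roots in this set have sum zero. Since $\mu$ is nonnegative on them, they all lie in $\Phi_0$. If $\gamma$ is one of them, then $s_\gamma$ preserves $\Sigma$. For $\beta\in\Sigma$, the plane of $\beta$ and $\gamma$ contains only one line of $\Sigma$, so $\gamma\perp\beta$. This cannot hold for all $\beta$. Hence $\Phi_H\subset\Phi'$, and $\Phi'=\Phi$.
\end{proof}

Suppose first that the lines of $\Sigma$ have the same length and are pairwise non-orthogonal. Choose representatives $\gamma_1,\dots,\gamma_d$ such that $\gamma_2,\dots,\gamma_d$ are at $60^\circ$ from $\gamma_1$. If $\gamma_i,\gamma_j$ were at $120^\circ$, we would have $\gamma_1=\gamma_i+\gamma_j$, against (R1). Thus the $\pm\gamma_i$ and the $\gamma_i-\gamma_j\in\Phi_0$ form a system of type $A_n$. It is all of $\Phi$ by Lemma~\ref{full}, and we obtain no.~1. This settles the simply laced types, and shows that this configuration cannot occur in the other types.

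\medskip\emph{Types $B_n$ and $C_n$.}
Call the lines proportional to some $\e_i$ \emph{axes}, and the other lines \emph{diagonals}. By (R1), a diagonal of $\Sigma$ shares an index with every other line of $\Sigma$.

If $\Sigma$ has no diagonal, it consists of all the axes. By (R2) we may assume that the type is $B_n$, and all coordinates of $\mu$ have the same absolute value. We obtain no.~2 if $\mu=0$, and no.~3 otherwise.

If $\Sigma$ has no axis, it contains two orthogonal diagonals, say $\e_1\pm\e_2$. By (R2) we may assume that the type is $C_n$. There is a further diagonal, say $\e_1-\e_3$. Then $\e_2\pm\e_3\in\Phi_0$, so $\e_1\pm\e_3\in\Sigma$, and every diagonal of $\Sigma$ involves the index $1$. Since $\Sigma$ spans, the same argument applies to each index $j>2$. Thus $\Sigma$ consists of all the lines $\e_1\pm\e_j$, and $\mu\in\RR\e_1$. We obtain nos.~4 and~5.

If both kinds of line occur, (R1) allows only one axis. Up to $W$, the lines of $\Sigma$ are then that of $\e_1$ and the $\e_1-\e_j$ with $j>1$, and $\mu=(c',c,\dots,c)$. By (R3) we may assume that $c>0$ and $c+c'>0$, after applying $-1\in W$ if necessary. This fixes the sign of $\mu$ on every root outside $\Sigma$. So there is at most one such pair, and it is no.~9 (see Section~\ref{emb}).

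\medskip\emph{Type $F_4$, with one root length in $\Sigma$.}
There are two orthogonal lines in $\Sigma$, so by (R2) we may assume that $\Sigma$ is short. The short lines form three orthogonal frames, and lines in different frames are not orthogonal. If $\Sigma$ met all three frames, the case treated first would produce a Levi subsystem of type $A_3$, and $F_4$ has none. By Lemma~\ref{full} with $\Phi'=B_4$, the set $\Sigma$ is not contained in one frame. So it meets exactly two.

Suppose that $\e_i,\e_j$ and $\gamma=\frac12(\pm1,\pm1,\pm1,\pm1)$ lie in $\Sigma$. Reflect $\e_j$ in the root $\gamma\mp\e_i\in\Phi_0$. This shows that $\Sigma$ contains the root obtained from $\gamma$ by changing the signs in positions $i$ and $j$. These four roots are dependent, so one frame must contain three lines of $\Sigma$. We may thus assume that $\Sigma$ contains $\e_1,\e_2,\e_3$, $\gamma=\frac12(1,1,1,1)$ and $\gamma'=\frac12(-1,-1,1,1)$. By (R1), $\mu$ is orthogonal to
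\[\gamma-\e_1,\quad\gamma-\e_2,\quad\gamma-\e_3,\quad\gamma'+\e_1,\quad\gamma'-\e_3,\]
so $\mu=0$. Then all long roots lie in $\Phi_0$, and $\Sigma$ is the union of two frames. This is no.~6.

\medskip\emph{Type $F_4$, with both root lengths in $\Sigma$.}
The results for $B_3$ and $C_3$ show that two lines of $\Sigma$ of the same length are not orthogonal. As there is no Levi subsystem $A_3$, there are exactly two lines of each length. By the result for $B_3$, three of them may be taken to be $\e_1$, $\e_1+\e_2$, $\e_1+\e_3$. The fourth is orthogonal to none of these, so up to the sign of $\e_4$ it is $\frac12(1,1,1,1)$. By (R1) and (R3), up to sign,
\[\mu=(t-s,-s,-s,t+s)\quad\text{with } s,t>0.\]
On each root outside $\Sigma$, the value of $\mu$ is, up to sign, one of $0$, $s$, $2s$, $t$, $2t$, $s+t$, $2s+t$. Its sign does not depend on $s$ and $t$. Again there is at most one pair, no.~9.

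\section{Two-orbit varieties of type II}\label{typeII}

\begin{proposition}\label{ranktwoII}
If $G$ has rank two, then $(G,H)$ is no.~12, with $\mu=0$, or no.~15. The set $\Sigma$ consists of the two lines whose walls strictly separate $\lambda_+$ from $\lambda_-$. For suitable representatives $\beta,\beta'$ of them, $\chi$ is proportional to $q_1\beta+q_2\beta'$. The weights $\lambda_\pm$ determine $H$ up to conjugation by $T$.
\end{proposition}

\begin{proof}
Let $|W|=2m$. By Lemma~\ref{regular}, no reflection sends $\lambda_+$ to $\lambda_-$. So $\lambda$ is regular, $\dim Y=m$, and $\lambda_\pm$ differ by a rotation.

If $\mu=0$, then $H$ is reductive of rank one and $2m-1\le\dim\Omega=m+1$. Hence $m=2$ and $H$ has type $A_1$. By Lemma~\ref{regular} it projects onto both factors of $G$. This is no.~12, and the remaining assertions are clear.

If $\mu\ne0$, then $m\ge3$. Since $\mu\perp\chi$, the vector $\mu$ is regular, and $H\subset Q(\mu)=B$. With the chambers numbered as before, $\lambda_\pm$ lie in $\mathcal C_j$ and $\mathcal C_{-j}$ for some $j$ with $0<j<m/2$. The boundary of $Bx$ contains a Schubert variety of dimension $j$, so
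\[\operatorname{codim}Y=\dim Bx\ge j+1.\]
By Lemma~\ref{regular} and the conjugacy of maximal tori in $H$, every $T$-curve in $\Omega$ is a $W$-translate of $Tx$. At most two of these end at $y$. Lemma~\ref{curves} now gives $j=1$ and $\dim Bx=2$.

Thus $H\cap U$ has codimension one in $U$, so it contains $(U,U)$. Its image in $U/(U,U)\cong k^2$ is the zero set of an additive polynomial which is homogeneous under $S$. Both simple roots lie in $\Sigma$, because their walls separate $\lambda_\pm$. The polynomial is therefore $c_1u_1^{q_1}+c_2u_2^{q_2}$, where $c_1c_2\ne0$ and $q_1\alpha_1-q_2\alpha_2$ is proportional to $\chi$. Conjugation by $T$ normalizes the constants, and we obtain no.~15.
\end{proof}

Now let $(G,H)$ be cuspidal of rank at least three. For $\beta\in\Sigma$, call the plane $\Pi$ spanned by $\beta$ and $\chi$ \emph{active}. By Proposition~\ref{mu}(iii) and Lemma~\ref{basic}, the connected centre of $L_\Pi$ fixes $x$. So $\Pi$ is spanned by roots, and Proposition~\ref{ranktwoII} applies to it. In particular
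\begin{equation}\label{sep}
\Sigma=\{\beta\in\Phi:(\lambda_+,\beta)(\lambda_-,\beta)<0\}.
\end{equation}

There are at least two active planes. Any two of them span a subsystem of rank three and meet in $\RR\chi$, which contains no root. In a reducible system of rank three, two planes spanned by roots always share a root. Hence $\Phi$ is irreducible. In $D_3$, $B_3$ and $C_3$, the planes spanned by roots are among $x_i=0$, $x_i=\pm x_j$ and $x_1\pm x_2\pm x_3=0$. Intersecting them leaves three possibilities, up to $W$:
\begin{enumerate}
\item[(1)] $D_3$, with $\chi\in\RR(1,0,0)$ and both planes of type $A_1\times A_1$;
\item[(2)] $B_3$ or $C_3$, with $\chi\in\RR(1,1,1)$ and both planes of type $A_1\times A_1$;
\item[(3)] $B_3$ or $C_3$, with $\chi\in\RR(1,1,-2)$, the plane $x_1=x_2$ of type $A_1\times A_1$, and the plane $x_1+x_2+x_3=0$ of type $A_2$.
\end{enumerate}

\begin{lemma}\label{ends}
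Up to isogeny, $W$ and a positive factor, one of the following holds:

{\rm(i)} $G$ has type $D_n$ and $\lambda_\pm=\pm\omega_1$, or $G$ has type $B_3$ and $\lambda_\pm=\pm\omega_3$;

{\rm(ii)} $G$ has type $C_3$ or $F_4$, and $\lambda_\pm$ are short roots with sum $\theta$.
\end{lemma}

\begin{proof}
Suppose that all active planes have type $A_1\times A_1$. Then $\mu\perp\Sigma$, so $\mu=0$, and we may take $\lambda_\pm=\pm\lambda$. Let $\alpha$ be any simple root with $(\lambda,\alpha)>0$. By \eqref{sep} it lies in an active plane, so $2\lambda=c\alpha+c'\beta'$ for a root $\beta'\perp\alpha$ and some $c,c'>0$. It follows that $\beta'$ is dominant and is positive on every neighbour of $\alpha$ in the diagram.

The dominant roots are the highest root and the highest short root. Inspecting the diagrams leaves the following choices for $\alpha$: the root $\alpha_1$ of $D_n$ (including $D_3=A_3$, and up to triality), the root $\alpha_3$ of $B_3$ or $C_3$, and the root $\alpha_1$ of $B_n$ or $C_n$. The last choice gives a plane of type $B_2$, so it is excluded. In the remaining cases the neighbours of $\alpha$ are not on this list, so they are orthogonal to $\lambda$. Hence $\lambda$ is a multiple of the fundamental weight of $\alpha$. In type $C_3$, $\chi$ is proportional to $2(\e_1+\e_2)+(2\e_3)$. So $p=2$ by Proposition~\ref{ranktwoII}, and a special isogeny leads to $B_3$. This proves (i).

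Otherwise, exactly one active plane $\Pi_0$ has type $A_2$, and every other active plane $\Pi$ forms configuration (3) with it. The projection of $\mu$ to $\Pi+\Pi_0$ is orthogonal to $\Pi$, so it lies in $\RR(1,-1,0)\subset\Pi_0$. As the active planes span $\RR\Phi$, we get $\mu\in\Pi_0$, and $\lambda_\pm\in\Pi_0$.

By the proof of Proposition~\ref{ranktwoII}, $\lambda_\pm$ are the images of a regular dominant weight $n_1\omega_1+n_2\omega_2$ of $A_2$ under the two simple reflections. Their difference $\pm(n_1\alpha_1-n_2\alpha_2)$ is orthogonal to a root by (3), so $n_1=n_2$. Thus, up to a common factor, $\lambda_\pm$ are roots at $120^\circ$.

If these roots are long, configuration (3) has type $B_3$ and $\chi$ is proportional to $(\e_1+\e_2)-2\e_3$. Then $p=2$, and a special isogeny makes them short. So $\Phi$ is $C_n$ or $F_4$. In $C_n$ take $\lambda_+=\e_1-\e_3$ and $\lambda_-=\e_3-\e_2$. If $n\ge4$, then $\e_3+\e_4\in\Sigma$ by \eqref{sep}, but its active plane contains no other line. Hence $n=3$.
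\end{proof}

The weights in Lemma~\ref{ends} are realized by the points $[v_{\lambda_+}+v_{\lambda_-}]$ in the projective spaces of the vector module of $D_n$, the spin module of $B_3$ and $V(\theta)$. These give the pairs nos.~13, 14 and~16 (see Section~\ref{emb}). The classification is therefore completed by the next lemma.

\begin{lemma}
Two such subgroups $H,H'$ with the same $\lambda_\pm$, up to a positive factor, are conjugate under $T$.
\end{lemma}

\begin{proof}
They have the same $S$, $\Sigma$ and $\Phi_H$. A connected group is generated by the centralizers of the subtori of codimension one in a maximal torus. So $H$ is generated by the $H\cap L_\Pi$, where $\Pi$ runs over the planes containing $\chi$. If $\Pi$ is not active, this group contains a $T$-stable maximal unipotent subgroup of $L_\Pi$, and so it is generated by $S$ and root subgroups. It remains to arrange that $H\cap L_\Pi=H'\cap L_\Pi$ for the active planes. By Proposition~\ref{ranktwoII}, conjugation by $T$ achieves this for any one of them.

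In case (i) the Weyl group of $\Phi_0$ has representatives in $H\cap H'$ and permutes the active planes transitively, so we are done.

In case (ii) we arrange equality for $\Pi_0$. The other active planes are orthogonal to $\mu$. By the same generation argument, $H$ and $H'$ have the same intersection $R$ with the unipotent radical of $Q(\mu)$. Both groups normalize $R$, and $T$ does not. But two distinct graphs in a group of type $A_1\times A_1$ generate that group. If $H$ and $H'$ differed on another active plane $\Pi$, the normalizer of $R$ would thus contain $L_\Pi\supset T$.
\end{proof}

\section{The embeddings}\label{emb}

We now construct and count the completions of the pairs in the tables, and check that they are spherical of rank at most two. In each case $\Sigma$ spans, so the pair is cuspidal. This will prove Theorem~\ref{main}. It will also prove Corollary~\ref{luna}, since sphericity and rank are preserved by parabolic induction and by finite equivariant morphisms.

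By Lemma~\ref{basic}, the models we construct need not be normal. If $Y$ has codimension at least two in a completion $X$, then $X=\operatorname{Proj}\bigoplus_nH^0(G/H,\mathcal O(n))$. Hence:
\begin{enumerate}
\item[$(*)$] a completion in which $Y$ is not a divisor is determined by $H$ and the ray of $\mu$.
\end{enumerate}

\medskip\noindent\textbf{Nos.~1--8 and 12--14.}
These are the cuspidal spherical pairs of rank one. In every characteristic, each has a smooth completion $X^w$ by one homogeneous divisor \cite[\S\S2--3 and the table]{Kn2}. For any two-orbit completion $X$, the birational map $X^w\dashrightarrow X$ is defined in codimension one, hence everywhere. If $Y$ is a divisor, this map is finite, hence an isomorphism.

Except in no.~8, $H$ lies in a proper reductive subgroup. Then $G/H$ has nonconstant regular functions, so $Y$ is a divisor. In no.~8, $\mu$ is a positive multiple of $\omega_1$. By $(*)$ there is at most one further completion, and we construct it below.

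\medskip
For the remaining pairs $Y$ is never a divisor. If $G$ has rank two, this holds because $\dim G/H=\dim G/B+2$. In higher rank, a divisor $Y$ would be Cartier, since $X$ would be smooth. It would then cut a divisor on every $\ov{L_\Pi x}$ that meets it, and one of these varieties is of type no.~9 or no.~15 in rank two.

\medskip\noindent\textbf{No.~9.}
Let $w=s_1\cdots s_n$, and let $W_1,W_n$ be the stabilizers of $\omega_1,\omega_n$. In $G/Q(\omega_1)\times G/Q(\omega_n)$, the closure of the orbit of $(1,w)$ is the union of the orbits of the $(1,u)$ with $u\le w$. A proper subword of $w$ splits into two commuting parts, so it lies in $W_1W_n$. The element $w$ is the shortest in its double coset. Thus the closure has two orbits. Here $\Sigma^+$ consists of the $n$ independent roots $s_1\cdots s_{i-1}\alpha_i$. They have both lengths, and are adjacent if $n=2$. So this is the pair found in Section~\ref{typeI}.

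By that section $\Phi_0$ has rank $n-2$, so every completion has $\mu=c\,\omega_1+c'w\omega_n$. Some root of $\Phi_H\setminus\Phi_0$ is orthogonal to $\omega_1$, and another is orthogonal to $w\omega_n$. Hence $c,c'>0$. Every such rational ray comes from an ample line bundle on our model, and $(*)$ gives uniqueness.

Let $Q=Q(\mu)$ for general $c,c'>0$. Then $H$ contains the Levi subgroup of $Q$, and $Q/H$ is an affine space whose coordinates have independent weights. So $T$ has a dense orbit in $Q/H$, and $G/H$ is spherical. Its rank is the number of coordinates that are highest weight vectors for the Levi subgroup. This number is at most two, since the weights form two orbits under the Weyl group of $\Phi_0$.

\medskip\noindent\textbf{No.~15.}
Take the simple module of highest weight $\lambda=q_1\omega_1+q_2\omega_2$. The vectors $v_\lambda,v_{s_1\lambda},v_{s_2\lambda}$ span a $B$-stable projective plane $F$. It is the union of two Schubert curves and the $B$-orbit of $x=[v_{s_1\lambda}+v_{s_2\lambda}]$. As $G/B$ is complete, $GF$ is closed, and it has two orbits. The pair is the required one by Proposition~\ref{ranktwoII}. It is spherical because $H\subset B$ and $T$ has a dense orbit in $F$.

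\medskip\noindent\textbf{No.~16.}
Let $E_1\subset V(\theta)$ be the sum of the weight spaces with $\langle\nu,\theta^\vee\rangle=1$. Then $F=\PP(kv_\theta\oplus E_1)$ is stable under $Q=Q(\theta)$. The derived group of the Levi subgroup of $Q$ acts on $E_1$ as $SL_2\times SL_2$ on $k^2\otimes k^2$, or as $Spin_7$ on $k^8$. As in nos.~12 and~14, its orbits in $\PP(E_1)$ are a quadric and its complement.

The module $E_1$ is simple and $U_{\delta'}$ moves $v_\delta$. So the unipotent radical of $Q$ is transitive on $v+kv_\theta$ for every nonzero $v\in E_1$. Thus $F$ is the union of $Qx$ and a quadric cone contained in $Y$, and $GF$ has two orbits. The orbit $Qx$ is a line bundle over a spherical space of rank one, and the centre of the Levi subgroup scales its fibres. Since $H\subset Q$, the space $G/H$ is spherical of rank two.

In nos.~15 and~16, Section~\ref{typeII} shows that $H$ determines the ray of $\mu$. Uniqueness follows from $(*)$.

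\medskip\noindent\textbf{Nos.~8, 10 and 11.}
We use the following way to enlarge modules.

\begin{lemma}\label{ext}
Let $E'\subset E$ be finite-dimensional $B$-modules such that all weights of $E/E'$ are dominant. Every $B$-embedding of $E'$ in a $G$-module $V$ extends to a $B$-embedding of $E$ in a $G$-module containing $V$.
\end{lemma}

\begin{proof}
By induction and push-out, we may assume that $E'=V$ and that $E/V=k_\nu$ is a line. By Kempf's vanishing theorem, restriction to the highest weight line gives an isomorphism $\operatorname{Ext}^1_G(V(\nu),V)\cong\operatorname{Ext}^1_B(k_\nu,V)$; see \cite[I.4.5 and II.4.5]{J}. So $E$ embeds in a $G$-extension of $V(\nu)$ by $V$.
\end{proof}

In each row below, $\alpha$ and $\beta$ are the simple roots, $\beta'=q\alpha+j\beta$ and $\lambda=\mu+\beta'$.
\[
\begin{array}{c|cccccll}
\text{no.}&\alpha&\beta&\beta'&q&j&\mu&\lambda\\ \hline
8&b&a&a+b&1&1&\omega_1&\omega_2\\
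10&b&a&2a+b&1&2&\omega_1+\omega_2&2\omega_1+\omega_2\\
11&a&b&2a+b&2&1&\omega_1&2\omega_1\\
11&a&b&2a+b&2&1&\omega_1+\omega_2&2\omega_1+\omega_2
\end{array}
\]
Use the coordinates $(s,z)\mapsto u_\beta(s)u_{\beta'}(z)$ on $B/(B\cap H)$. The group $U_\beta$ translates $s$, and $u_\alpha(t)$ sends $(s,z)$ to $(s,z\pm t^qs^j)$. So $1,s,\dots,s^j,z$ span a $B$-module. Let $E$ be its dual, twisted by $\mu$. It has weights $\mu,\mu+\beta,\dots,\mu+j\beta=s_\alpha\lambda$ and $\lambda$.

The last two weight spaces form a submodule $E'$. Since $\langle\lambda,\alpha^\vee\rangle=q$, it embeds in the simple $G$-module of highest weight $\lambda$, where $\PP(E')$ is a Schubert curve. The other weights of $E$ are dominant (in the second row, $\mu+\beta=3\omega_1$). So Lemma~\ref{ext} embeds $E$ in a $G$-module.

Let $x\in\PP(E)$ be the point of weight $\mu$. Its $B$-orbit consists of the points $[1:s:\dots:s^j:z]$, and has boundary $\PP(E')$. Hence $G\cdot\ov{Bx}$ is closed and has two orbits. By (F5), $\Sigma^+=\{\beta,\beta'\}$ and $G_x^\circ=H$. We have obtained a completion of no.~8 with $Y$ of codimension two, a completion of no.~10, and two completions of no.~11 with $\dim Y=5$ and $6$. Nos.~10 and~11 are spherical because $T$ has a dense orbit in $B/H$.

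It remains to show that nos.~10 and~11 have no other completion. We use the notation of Proposition~\ref{ranktwo}, with $\Sigma^+=\{\beta_i,\beta_6\}$ and $i=2$, respectively $i=3$. We do not need $\mu\in\mathcal C_0$ here. Both $\mathcal C_0$ and $\mathcal C_{-1}$ are admissible, so (C3) gives $y_{\beta_i}\in\{y_{-1},y_0\}$. By (C3) and (C1), $y_{\beta_6}=y_1\ne y_0$. Three configurations remain:
\[
y_{\beta_i}=y_{-1}\ne y_0,\qquad y_{\beta_i}=y_0\ne y_{-1},\qquad y_{\beta_i}=y_0=y_{-1}.
\]

Each configuration determines the completion. Indeed, the normalization $F$ of $\ov{Bx}$ is a toric surface whose polygon has as vertices the weights of $x,y_{\beta_i},y_0,y_1$. The directions of its edges are known, hence so is $F$. Every orbit in the boundary of $G\times_BF$ contains a $T$-fixed point of $F$, and we know the images of these points in $Y$. So we know the fibres of the birational morphism $G\times_BF\to X$.

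For no.~10, the equality $y_{\beta_2}=y_0$ would give $\beta_1\in\Phi_0$ by (C2). Only the first configuration remains. For no.~11, the reflection $s_{\beta_6}$ normalizes $H$, and replacing $x$ by $s_{\beta_6}x$ exchanges the first two configurations. So there are at most two completions up to $G$-isomorphism. This finishes the proofs of Theorem~\ref{main} and Corollary~\ref{luna}.\qed

\section*{Appendix. Non-reductive groups}

We prove Proposition~\ref{nonred}. Let $V$ be a complex symplectic space of dimension $2n$, where $n=c+2$. Let $\mathcal F$ be the full flag variety of $Sp(V)$. Let $\mathcal E\subset V\otimes\mathcal O$ be the vector bundle on $\mathcal F$ with fibre $\ell^\perp$, where $\ell$ is the line in the flag. Choose a very ample line bundle $\mathcal M$ such that $\mathcal E\otimes\mathcal M$ is globally generated, and put $N=H^0(\mathcal F,\mathcal M)^*$.

Consider the natural morphism
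\[\tilde X=\PP(\mathcal E\oplus\mathcal M^{-1})\longrightarrow\PP(V\oplus N).\]
It embeds $\Omega=\tilde X\setminus\PP(\mathcal E)$, which is the total space of $\mathcal E\otimes\mathcal M$. It maps $\PP(\mathcal E)$ onto $Y=\PP(V)$, with the connected fibres $\mathcal F_v=\{\ell\subset v^\perp\}$. So the normalization $X$ of its image is $\Omega\sqcup Y$. The vector group $R=H^0(\mathcal E\otimes\mathcal M)\subset\operatorname{Hom}(N,V)$ acts on $X$, and it is transitive on the fibres of $\Omega\to\mathcal F$. Thus $Sp(V)\ltimes R$ has two orbits on $X$.

We compute $\operatorname{Aut}^\circ(X)$. Each $\mathcal F_v$ contains a translate of every Schubert curve of $\mathcal F$, so $\operatorname{Pic}X$ has rank one. The class group of $X$ is $\operatorname{Pic}\Omega$, which has rank $n$. Hence $Y$ is the singular locus of $X$, and automorphisms preserve it. The sections of $\mathcal O(1)$ which vanish on $Y$ form $H^0(\mathcal F,\mathcal M)$. So the projection $\Omega\to\mathcal F$ is equivariant under $\operatorname{Aut}^\circ(X)$, and this group maps onto $\operatorname{Aut}^\circ(\mathcal F)=PSp(V)$; see \cite{D}.

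An element of the kernel preserves every hyperplane $\PP(\ell^\perp)$ of $Y$, so it fixes $Y$ pointwise. It therefore acts on each fibre of $\Omega$ by a homothety followed by a translation. The ratio of the homothety is constant because $\mathcal F$ is complete. So the kernel is $\mathbb C^*\ltimes R$.

Consequently, a Borel subgroup of a reductive subgroup of $\operatorname{Aut}^\circ(X)$ has dimension at most $n^2+n+1$. Since $\dim X=n^2+2n-1$, its orbits have codimension at least $n-2=c$.\qed

\begin{thebibliography}{99}

\bibitem{A} \textsc{Ahiezer} (D.), \emph{Equivariant completions of homogeneous algebraic varieties by homogeneous divisors}, Ann. Global Anal. Geom. \textbf{1} (1983), 49--78.

\bibitem{Bo} \textsc{Bourbaki} (N.), \emph{Groupes et alg\`ebres de Lie}, Chapitres 4--6, Masson (1981).

\bibitem{Br1} \textsc{Brion} (M.), \emph{On spherical varieties of rank one}, CMS Conf. Proc. \textbf{10} (1989), 31--41.

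\bibitem{Br2} \textsc{Brion} (M.), \emph{Rational smoothness and fixed points of torus actions}, Transform. Groups \textbf{4} (1999), 127--156.

\bibitem{CF} \textsc{Cupit-Foutou} (S.), \emph{Classification of two-orbit varieties}, Comment. Math. Helv. \textbf{78} (2003), 245--265; arXiv:math/0208076.

\bibitem{D} \textsc{Demazure} (M.), \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. \textbf{39} (1977), 179--186.

\bibitem{F} \textsc{Feldm\"uller} (D.), \emph{Two-orbit varieties with smaller orbit of codimension two}, Arch. Math. \textbf{54} (1990), 582--593.

\bibitem{Ho} \textsc{Horrocks} (G.), \emph{Fixed point schemes of additive group actions}, Topology \textbf{8} (1969), 233--242.

\bibitem{HS} \textsc{Huckleberry} (A.), \textsc{Snow} (D.), \emph{Almost-homogeneous K\"ahler manifolds with hypersurface orbits}, Osaka J. Math. \textbf{19} (1982), 763--786.

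\bibitem{J} \textsc{Jantzen} (J.~C.), \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc. (2003).

\bibitem{Ke} \textsc{Kempf} (G.), \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{Kn1} \textsc{Knop} (F.), \emph{Localization of spherical varieties}, Algebra Number Theory \textbf{8} (2014), 703--728; arXiv:1303.2561.

\bibitem{Kn2} \textsc{Knop} (F.), \emph{Spherical roots of spherical varieties}, Ann. Inst. Fourier \textbf{64} (2014), 2503--2526; arXiv:1303.2466.

\bibitem{P} \textsc{Pasquier} (B.), \emph{On some smooth projective two-orbit varieties with Picard number 1}, Math. Ann. \textbf{344} (2009), 963--987.

\bibitem{Sm} \textsc{Smirnov} (A.~V.), \emph{Quasi-closed orbits in projective representations of semisimple complex Lie groups}, Trans. Moscow Math. Soc. \textbf{64} (2003).

\bibitem{Su} \textsc{Sumihiro} (H.), \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

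\end{thebibliography}
\end{document}
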